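# Saddlepoint approximations and the exact range of the bootstrap for non-Gaussian autoregression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an unconditional saddlepoint approximation, with relative error $O(1/n)$, for the serial correlation coefficient of an autoregression with sub-Gaussian errors. The ordinary residual bootstrap has relative error $O_P((1+x^3)/n)$ at $x$ standard deviations. We identify the leading term of this error, which shows that the range $x=o(n^{1/3})$ is exact. With polynomial tails the bootstrap fails at $x\asymp\sqrt{\log n}$, but self-normalization restores the full range under $6+\epsilon$ moments. The same result holds for the bootstrap of Student's $t$.

## 1. Introduction

### 1.1 Setting

Let $\varepsilon_0,\varepsilon_1,\dots$ be i.i.d. with law $F$, mean 0, variance 1 and third moment $\gamma$. Throughout, $F$ has a nonzero absolutely continuous component. Let $|\rho|<1$, $\sigma=\sqrt{1-\rho^2}$, and
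$$X_0=\varepsilon_0/\sigma,\qquad X_t=\rho X_{t-1}+\varepsilon_t,\qquad R=\frac{\sum X_tX_{t-1}}{\frac12\sum (X_{t-1}^2+X_t^2)}.$$
Unmarked sums run over $1\le t\le n$, and $0/0=0$. We study three statistics.

* **Case I (serial correlation).** $T=\sqrt n(R-\rho)/\sigma$. Assume $Ee^{\kappa_0\varepsilon^2}<\infty$ for some $\kappa_0>0$.
* **Case II (self-normalized serial correlation).**
$$T=\frac{\sum X_{t-1}(X_t-\rho X_{t-1})}{\{\sum X_{t-1}^2(X_t-\rho X_{t-1})^2\}^{1/2}}.$$
This is the heteroskedasticity-robust score statistic. Assume $E|\varepsilon|^p<\infty$ for some $p>6$.
* **Case III (Student).** $T=\sum\varepsilon_t/(\sum\varepsilon_t^2)^{1/2}$, with the moment condition of Case II. Student's $t$ is an increasing function of $T$.

Let $\hat\rho=\rho+O_P(n^{-1/2})$. For example, $\hat\rho=\rho$ when a null hypothesis is imposed, or $\hat\rho=R$. Let $\hat F$ be the empirical law of the centred and standardized residuals $X_t-\hat\rho X_{t-1}$, and let $\hat\gamma$ be its third moment. In Case III take $\hat\rho=\rho=0$. We write $P^*$ for probability when $(\hat\rho,\hat F)$ replaces $(\rho,F)$, both in the model and in $T$. This is the ordinary bootstrap, without smoothing or conditioning.

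### 1.2 Previous results

For Gaussian errors, saddlepoint approximations for $R$ go back to Daniels [3]. For general errors, Bose [1] proved that the bootstrap has absolute error $o(n^{-1/2})$.

Field and Robinson [6] took up the relative error. They were unable to obtain an unconditional saddlepoint approximation, and conditioned on alternate observations. They state a bootstrap relative error $O_P((1+x^4)/n)$ for $x=O(n^{1/4})$, conditionally on an event that bounds sample moments.

Saddlepoint theory for Markov chains [10, 15] rests on minorization or irreducibility. An autoregression driven by a discrete law such as $\hat F$ generally has neither.

Recent results under dependence are of first order. Fan and Shao [4] obtain the normal approximation for $x=o(n^{1/6})$ in autoregressions with bounded errors. Their self-normalized martingale theorem [5] requires exponential concentration of the conditional variance. For a much wider class of processes with four moments, Jirak [14] obtains relative error $O((1+x^3)/\sqrt n)$ for a block-studentized mean, for $x\le cn^{1/12}$.

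For independent data, second-order relative accuracy of the bootstrap is known under exponential moment conditions [11, 18]. Under polynomial moments, Jing, Shao and Wang [12] cover $x=o(n^{1/6})$, and skewness-corrected expansions [7, 20] reach order $n^{1/4}$. Saddlepoint approximations for Student's $t$ at a fixed value of $x/\sqrt n$ need no moments [13, 22]. Wood [21] studied the breakdown of the bootstrap of the mean under heavy tails.

### 1.3 New results

Put $Y_t=\sigma X_t$ and $\omega=\sigma^3/(1-\rho^3)$, and define $S$, $Q$ and $g=g(\rho,\gamma)$ as follows.

| Case | $S$ | $Q$ | $T$ | $g$ |
|---|---|---|---|---|
| I | $\sum Y_{t-1}\varepsilon_t+\frac{\rho}{2\sigma}(Y_0^2-Y_n^2)$ | $\frac12\sum(Y_{t-1}^2+Y_t^2)$ | $\sqrt n\,S/Q$ | $\omega\gamma^2/6-\rho/\sigma$ |
| II | $\sum Y_{t-1}\varepsilon_t$ | $\sum Y_{t-1}^2\varepsilon_t^2$ | $S/\sqrt Q$ | $-\omega\gamma^2/3$ |
| III | $\sum\varepsilon_t$ | $\sum\varepsilon_t^2$ | $S/\sqrt Q$ | $-\gamma/3$ |

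Let $\varphi$ and $\bar\Phi$ be the standard normal density and tail. Suppose that $K(z)=\log Ee^{zH}$ is minimized at $\tau>0$. The Lugannani–Rice approximation [16] to $P(H>0)$ is
$$\mathrm{LR}(H)=\bar\Phi(w)+\varphi(w)\Big(\frac1u-\frac1w\Big),\qquad w=\sqrt{-2K(\tau)},\quad u=\tau\sqrt{K''(\tau)}.$$
For the variables used below, $K$ is computed by iterating a one-dimensional integral operator (Section 3).

**Theorem 1 (saddlepoint approximation).** There is $\delta>0$ such that the following hold uniformly for $0<x\le\delta\sqrt n$, with $b=x/\sqrt n$. In Case I,
$$P(T>x)=\mathrm{LR}(S-bQ)\,\{1+O(1/n)\}.$$
In Cases II and III, with $H_q=S-\frac b2(Q/q+nq)$,
$$P(T>x)=\max_{1/2\le q\le2}\mathrm{LR}(H_q)\,\{1+O((1+x^2)/n)\}.$$
In all cases,
$$P(T>x)=\bar\Phi(x)\exp\Big\{\frac{gx^3}{\sqrt n}+O\Big(\frac{1+x}{\sqrt n}+\frac{x^4}{n}\Big)\Big\}.\tag{1}$$
With probability tending to one, the same statements hold under $P^*$, with nonrandom constants.

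**Theorem 2 (exact bootstrap error).** Let $Z_n=\sqrt n\{g(\hat\rho,\hat\gamma)-g(\rho,\gamma)\}$, which is $O_P(1)$. In all three cases, for each fixed $A$ and uniformly for $0<x\le An^{1/3}$,
$$\log\frac{P^*(T>x)}{P(T>x)}=\frac{x^3}{n}\{Z_n+o_P(1)\}+O_P\Big(\frac{1+x^2}{n}\Big).$$
If $\hat\rho=\rho$, then $Z_n\Rightarrow N(0,v^2)$ with
$$v^2=(\partial_\gamma g)^2\operatorname{Var}(\varepsilon^3-3\varepsilon-\tfrac32\gamma\varepsilon^2).$$
If $\hat\rho=R$, the same holds with $\sigma^2(\partial_\rho g)^2$ added to $v^2$.

Thus the bootstrap has relative error $O_P((1+x^3)/n)$, which vanishes for $x=o(n^{1/3})$. At $x=yn^{1/3}$ the ratio converges in law to $\exp\{y^3N(0,v^2)\}$. The range is therefore exact whenever $v>0$, which holds always in Case III, and in Cases I and II if $\gamma\neq0$. By (1), the normal approximation fails at order $n^{1/6}$ when $g\ne0$.

**Theorem 3 (heavy tails).** Let $T=\sqrt n(R-\rho)/\sigma$, but assume only $E|\varepsilon|^p<\infty$ for some $p>6$. There is $\delta>0$ with the following properties.

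(a) If $Ee^{\kappa\varepsilon^2}=\infty$ for all $\kappa>0$, then $\limsup n^{-1}\log P(T>\delta\sqrt n)=0$. So the tail condition of Case I is necessary for (1) to hold on the stated range.

(b) If $P(|\varepsilon|>t)$ is regularly varying, then for some $A$,
$$\sup_{A\sqrt{\log n}\le x\le\delta\sqrt n}\frac{P^*(T>x)}{P(T>x)}\to0\quad\text{in probability}.$$

As in [6], the bootstrap statements hold in probability over the observed sample. They do not assert that a bootstrap test has the correct size at exponentially small levels.

### 1.4 Method

We use Nagaev's transfer operators (see [9]), Lindeberg's replacement argument, conditioning in the spirit of Götze and Hipp [8], tilted Edgeworth expansions [17], and Shao's linearization of $\sqrt Q$ [19]. Three further steps are needed:

* a spectral gap for self-normalized weights, which reduces heavy-tailed errors to bounded ones (Section 3);
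* a high-frequency bound that survives both tilting and resampling (Section 4);
* a proof that a single tangent half-plane captures the self-normalized event to second order (Section 6).

## 2. Preliminaries

Write $(\rho_0,F_0)$ for the true pair and $m_l(F)$ for the $l$th moment. Let $V(e)=e^{\kappa_0e^2/8}$ in Case I, and $V(e)=|e|^p$ otherwise. Let $\mathcal A$ be the set of pairs $(\rho,F)$ such that $F$ has mean 0 and variance 1, and
$$|\rho-\rho_0|\le\delta_0,\qquad \max_{l\le6}|m_l(F)-m_l(F_0)|\le\delta_0,\qquad \int V\,dF\le C_0.$$
Here $\delta_0$ is small and $C_0$ is large.

Since $F_0$ has infinite support, its first six moments form an interior point of the convex hull of the curve $(e,\dots,e^6)$. That point is therefore interior to the hull of finitely many points of the curve. We may thus choose $\delta_0$ and $C_0$ so that:

**(G)** For each $(\rho,F)\in\mathcal A$ there is a law $G$ on a fixed finite set with the same first six moments as $F$. All mixtures of $F$ and $G$, paired with $\rho$, lie in $\mathcal A$.

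Put
$$\phi_F(s_1,s_2)=\int \exp\{i(s_1e+s_2e^2)\}\,dF(e),\qquad \theta(t)=\sup_{|s_1|+|s_2|\ge t}|\phi_{F_0}(s_1,s_2)|.$$
The sum of two independent copies of $(\varepsilon,\varepsilon^2)$ has an absolutely continuous component, so $\theta(t)<1$ for $t>0$. Let $\mathcal A_n\subset\mathcal A$ consist of the pairs with
$$|\phi_F(s_1,s_2)|\le\theta(|s_1|/2)+n^{-1/4}\qquad(|s_1|,|s_2|\le n^3).\tag{2}$$

We prove Theorem 1 uniformly over $\mathcal A_n$, which contains the true pair. Constants are uniform over this class, and $n$ is large.

**Lemma 1.** $P\{(\hat\rho,\hat F)\in\mathcal A_n\}\to1$. For $l=3,4,5,6$, the difference $m_l(\hat F)-m_l(F_0)$ is respectively
$$O_P(n^{-1/2}),\quad o_P(n^{-1/3}),\quad o_P(n^{-1/6}),\quad o_P(1).$$
In Case I it is $O_P(n^{-1/2})$ for every $l$.

*Proof.* The standardized residuals are $\tilde\varepsilon_t=(\varepsilon_t-rX_{t-1}-m)/s$, where $r$, $m$ and $s-1$ are $O_P(n^{-1/2})$. Expanding powers gives
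$$m_l(\hat F)=n^{-1}\sum\varepsilon_t^l+O_P(n^{-1/2}).$$
The rates follow from the central limit theorem and the Marcinkiewicz–Zygmund strong law.

We have $\max|X_t|=o_P(n^{1/6})$. So with probability tending to one, $\tilde\varepsilon_t=\varepsilon_t/s+y_t$ with $\frac12\le s\le2$ and all $|y_t|\le\frac14$. The law of large numbers then bounds $\int V\,d\hat F$.

For (2), first treat $(s_1,s_2,r,m,s)$ as fixed. By Azuma's inequality, the average of $\exp\{i(s_1\tilde\varepsilon_t+s_2\tilde\varepsilon_t^2)\}$ is within $n^{-1/4}/2$ of the average of the conditional expectations given the past, except with probability $4e^{-c_0\sqrt n}$.

On the event $\max|X_t|\le n$, both averages have Lipschitz constants polynomial in $n$ on the set $|s_1|,|s_2|\le n^3$, $|r|,|m|\le1$, $\frac12\le s\le2$. A grid of polynomial size therefore makes the estimate uniform, with bound $n^{-1/4}$.

Each conditional expectation has modulus $|\phi_{F_0}((s_1+2s_2y_t)/s,\ s_2/s^2)|$. This is at most $\theta(|s_1|/2)$ when $|y_t|\le\frac14$. ∎

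Expanding $Y_t$ in the innovations gives the following fact, for some fixed $\rho_1\in(0,1)$.

**(P)** $S$ and $Q$ are polynomials in $\varepsilon_0,\dots,\varepsilon_n$ of degree at most 4, and of degree at most 2 in each variable. If the index set of a monomial has diameter $d$, then its coefficient and the $\rho$-derivative of its coefficient are $O(\rho_1^d)$.

Let $\kappa_{ij}$ be the joint cumulant of $i$ copies of $S$ and $j$ copies of $Q$.

**Lemma 2.** For $i+2j\le6$, the quantity $\kappa_{ij}/n$ is a bounded Lipschitz function of $(\rho,m_3,\dots,m_l)$, uniformly in $n$. Here $l=i+2j$ in Cases II and III, and $l=12$ in Case I. Also $\kappa_{10}=0$, $\kappa_{01}=n$ and $\kappa_{20}=n+O(1)$, with $\kappa_{20}=n$ in Cases II and III. Finally,
$$ng+O(1)=\begin{cases}\kappa_{30}/6-\kappa_{11}&\text{in Case I},\\ \kappa_{30}/6-\kappa_{11}/2&\text{in Cases II and III}.\end{cases}\tag{3}$$

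*Proof.* Expand the cumulant multilinearly. A joint cumulant of monomials is one of finitely many polynomials in the stated moments. It vanishes unless the monomials are connected through shared variables.

By (P), the absolute coefficients of all monomials containing a given variable have a bounded sum, and so do their $\rho$-derivatives. Summing along a spanning tree proves the first claim. The same argument shows that the boundary term of $S$ in Case I changes cumulants by $O(1)$.

Let $\xi_t=Y_{t-1}\varepsilon_t$. These are martingale differences, and
$$EY_t^2=1,\qquad E\xi_t^3=\omega\gamma^2+O(\rho_1^t),\qquad E\xi_sY_t^2=2\rho\sigma\rho^{2(t-s)}\quad(s\le t).$$
Hence $\kappa_{30}=n(\omega\gamma^2+6\rho/\sigma)+O(1)$. Up to $O(1)$, $\kappa_{11}$ equals $2n\rho/\sigma$ in Case I and $n(\omega\gamma^2+2\rho/\sigma)$ in Case II. In Case III, $\kappa_{30}=\kappa_{11}=n\gamma$. ∎

## 3. The Laplace transform at low frequencies

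Let $M(a,c)=Ee^{aS-cQ}$ for complex $a$ and $c$. Put
$$\eta=|a|+\frac{|c|}{\sqrt{\Re c}},\qquad \mathcal D=\{\Re c>0,\ |\Re a|<1000\sqrt{\Re c},\ \eta<\eta_0\}.$$
Note that $|c|\le\eta^2$. Fix $\nu\in(0,\frac14)$, with $6+4\nu<p$ in Cases II and III.

**Proposition 3.** If $\eta_0$ is small, $M$ has a holomorphic logarithm $\Lambda$ on $\mathcal D$, real at real points. There is a function $\Lambda^\circ$, holomorphic and $O(n)$ on $\{|a|,|c|<2\eta_0\}$ and real at real points, such that on $\mathcal D$
$$\Lambda=\Lambda^\circ+O(n\eta^{6+\nu}),\qquad \Lambda^\circ=\sum_{1\le i+2j\le6}\kappa_{ij}\frac{a^i(-c)^j}{i!\,j!}+O(n\eta^7).\tag{4}$$

Under polynomial moments $M$ need not be finite near the origin. The proposition says that on $\mathcal D$ it behaves like the transform for bounded errors. The proof uses two lemmas.

**Lemma 4.** Let $\mathsf P$ be an operator on a Banach space of functions, with $\|1\|\le C_1$. Let $\pi$ and $F$ be functionals of norm at most $C_1$, with $\pi1=F1=1$. Suppose that $\|\mathsf P\|\le C_2$, and that $\|\mathsf P^m-1\otimes\pi\|$ is smaller than a constant depending only on $C_1$. Then there is $\mu\in[\frac12,2]$ with
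$$\|\mathsf P^j\|\le C\mu^j\quad(j\ge0),\qquad |F\mathsf P^n1|\ge\mu^n/4\quad(n\ge n_0).\tag{5}$$
Here $C$ and $n_0$ depend only on $C_1$, $C_2$ and $m$.

*Proof.* The projection $\Pi=1\otimes\pi$ has resolvent $\Pi/(z-1)+(I-\Pi)/z$. Use a Neumann series outside the discs of radius $\frac14$ about 0 and 1. It shows that $\mathsf P^m$ has a rank-one spectral projection $\Pi'$ close to $\Pi$, with eigenvalue within $\frac14$ of 1, and that $\|\mathsf P^{mj}(I-\Pi')\|\le C4^{-j}$.

Since $\mathsf P$ commutes with $\Pi'$, it acts on the range of $\Pi'$ by a scalar. Let $\mu$ be the modulus of that scalar, and use $|F\Pi'1|\ge\frac12$. ∎

Fix an integer $0\le k\le6$, $\alpha\in(0,1)$ and $r>0$ with $k+\alpha+r<p$. For a scale $\lambda\in(0,1]$ define
$$|f|_L=\sum_{i=0}^k\Big(\lambda^{-i}\sup_{[-L,L]}|f^{(i)}|+\lambda^{-i-\alpha}[f^{(i)}]_{\alpha,L}\Big),\qquad \|f\|=\sup_{L\ge1}L^{-r}|f|_L.$$
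Here $[\cdot]_{\alpha,L}$ is the $\alpha$-Hölder seminorm on $[-L,L]$. Call the resulting Banach space $\mathcal B(k,\alpha,r,\lambda)$.

**Lemma 5.** For each $B$ there is $\zeta\in(0,1)$, independent of $\lambda$, with the following property. Suppose $\psi(0)=1$ and
$$\sup_y\sum_{t\ge0}(|\psi(\rho^ty)|-1)_+\le B,\qquad \sup|\psi^{(i)}|\le\zeta\lambda^i\quad(1\le i\le7).\tag{6}$$
Then $\mathsf Pf(y)=E[\psi(y\varepsilon)f(\rho y+\sigma\varepsilon)]$ satisfies (5) on $\mathcal B(k,\alpha,r,\lambda)$, with $Ff=\int f\,dF$ and uniform constants.

*Proof.* Let $U_t=\sigma\sum_{j=1}^t\rho^{t-j}\varepsilon_j$ and $\pi f=Ef(U_m)$. Then
$$\mathsf P^mf(y)=E[W(y)f(\rho^my+U_m)],\qquad W(y)=\prod_{t=1}^m\psi\big((\rho^{t-1}y+U_{t-1})\varepsilon_t\big).$$
Compare $W$ with $W_0(y)=\prod_{t=1}^m\psi(\rho^{t-1}y\varepsilon_t)$, whose factors are independent. By (6), $|\psi|\le1+B$. For each fixed $s\ge1$,
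$$E|W_0(y)|^s\le\exp\Big\{C_sE\sum_{t\ge0}(|\psi(\rho^ty\varepsilon)|-1)_+\Big\}\le e^{C_sB}.$$
Since $E|U_m|^p\le C$, Hölder's inequality gives
$$E\big[|W_0(y)|(1+|U_m|)^r\big]\le C\quad\text{uniformly in }m\text{ and }y.\tag{7}$$

Interpolation in (6) gives $[\psi^{(i)}]_\alpha\le C\zeta^\alpha\lambda^{i+\alpha}$ for $0\le i\le6$. Put $\Theta=\prod_{t\le m}(1+|\varepsilon_t|)$, so that $1+|U_m|\le\Theta$ and $E\Theta^{k+\alpha+r}\le C_m$. The product rule gives:

* $|W-W_0|\le C_m\zeta^\alpha\Theta^\alpha$ everywhere;
* $|W-1|\le C_m\zeta^\alpha\Theta^\alpha$ on $[-m,m]$;
* every term of $|W|_L$ other than $\sup|W|$ is at most $C_m\zeta^\alpha\Theta^{k+\alpha}$.

Let $\|f\|\le1$, and expand the derivative and Hölder terms of $|\mathsf P^mf|_L$ by the product rule. Terms in which a derivative or a difference falls on $W$ contribute at most $C_m\zeta^\alpha L^r$. Terms in which all of them fall on $f$ gain a factor $|\rho|^{m\alpha}$. By (7), these contribute at most $(C|\rho|^{m\alpha}+C_m\zeta^\alpha)L^r$.

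It remains to bound $\sup_{[-L,L]}|\mathsf P^mf-\pi f|$. For $L\ge m$, (7) bounds it by $(C+C_m\zeta^\alpha)(m^{-1}+|\rho|^m)^rL^r$. For $L\le m$, it is at most $C(m|\rho|^m)^\alpha+C_m\zeta^\alpha$.

Choose $m$ large and then $\zeta$ small. This makes $\|\mathsf P^m-1\otimes\pi\|$ as small as we wish. The same estimates with $m=1$ bound $\|\mathsf P\|$, so Lemma 4 applies. ∎

*Proof of Proposition 3.* **Case I.** Here $S=\sigma^{-1}\sum\{Y_tY_{t-1}-\frac\rho2(Y_{t-1}^2+Y_t^2)\}$. So $M=F\mathsf P_{a,c}^n1$, where, with $y'=\rho y+\sigma\varepsilon$,
$$\mathsf P_{a,c}f(y)=E\big[e^{ayy'/\sigma-(a\rho/\sigma+c)(y^2+y'^2)/2}f(y')\big].$$
Use the norm $\sup(|f|+|f'|)e^{-\kappa y^2}$, with $\kappa$ small. Convexity gives $y'^2\le|\rho|y^2+2\varepsilon^2$. Hence $\|\mathsf P_{0,0}\|\le C$ and $\|\mathsf P_{a,c}-\mathsf P_{0,0}\|\le C(|a|+|c|)$ near the origin.

Jensen's inequality gives $\sup_mEe^{2\kappa U_m^2}\le C$. The mean value theorem then gives $\|\mathsf P_{0,0}^m-1\otimes\pi\|\le C|\rho|^m$ for large $m$.

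By Lemma 4, $0<|M|\le C2^n$ on a fixed polydisc. The Borel–Carathéodory inequality gives $\log M=O(n)$ on a smaller polydisc. Take $\Lambda^\circ=\Lambda=\log M$.

**Case II.** Now $M=F\mathsf P^n1$, with $\mathsf P$ as in Lemma 5 and $\psi(y)=e^{ay-cy^2}$.

First consider the law $G$ from (G). Under $G$ the variables $Y_{t-1}\varepsilon_t$ are bounded. We may therefore replace $\psi$ by $1+\chi\cdot(\psi-1)$ for a fixed smooth cutoff $\chi$. This function satisfies (6) with $\lambda=1$ for all small complex $a$ and $c$. As in Case I, $\Lambda^\circ=\log M_G$ is holomorphic and $O(n)$ on a polydisc. Its expansion in (4) follows from Lemma 2.

Next let $(a,c)\in\mathcal D$. With $z=|y|\sqrt{\Re c}$ we have $|\psi(y)|\le e^{1000z-z^2}$, which gives the first condition in (6). Differentiation gives $|\psi^{(i)}|\le C\eta^i$. So, for small $\eta_0$, Lemma 5 applies to each mixture $F_s=G+s(F-G)$, $0\le s\le1$, on both spaces
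$$\mathcal B_1=\mathcal B(6,2\nu,\nu,C\eta/\zeta),\qquad \mathcal B_2=\mathcal B(0,\nu,6+3\nu,1).$$
Write $\mathsf P_s$ and $M_s$ for the operator and the transform under $F_s$. The number $\mu$ is the same on both spaces, because $|M_s|\asymp\mu^n$ for all large $n$.

Define $\mathsf Dh(y)=\int\psi(ye)h(\rho y+\sigma e)\,d(F-G)(e)$. We claim that
$$\|\mathsf Dh\|_{\mathcal B_2}\le C\eta^{6+\nu}\|h\|_{\mathcal B_1}.\tag{8}$$
Let $\|h\|_{\mathcal B_1}=1$ and $f(y,e)=\partial_e^6[\psi(ye)h(\rho y+\sigma e)]$. For $|y|,|y'|\le L$, the product rule gives
$$|f(y,e)-f(y,0)|\le C\eta^{6+2\nu}L^{6+3\nu}(1+|e|)^{3\nu},$$
$$|f(y,e)-f(y',e)|\le C\eta^{6}|y-y'|^{2\nu}L^{6+3\nu}(1+|e|)^{3\nu}.$$
Both estimates bound the mixed difference in $y$ and $e$. Taking their geometric mean, we get
$$\|f(\cdot,e)-f(\cdot,0)\|_{\mathcal B_2}\le C\eta^{6+\nu}(1+|e|)^{3\nu}.$$
Since $F-G$ annihilates polynomials of degree 6, Taylor's formula in $e$ gives (8). In the same way, $|(F-G)h|\le C\eta^{6+\nu}\|h\|_{\mathcal B_1}$.

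Now
$$\partial_sM_s=(F-G)\mathsf P_s^n1+\sum_{j=1}^nF_s\mathsf P_s^{j-1}\mathsf D\,\mathsf P_s^{n-j}1.$$
By (5) and (8), this is $O(n\eta^{6+\nu}|M_s|)$. Put $\Lambda=\Lambda^\circ+\int_0^1(\partial_sM_s/M_s)\,ds$.

**Case III.** Here $M=(F\psi)^n$, and Taylor's formula gives $(F-G)\psi=O(\eta^{6+\nu})$. Take $\Lambda^\circ=n\log G\psi$. ∎

Suppose $|\Re a|\le500\sqrt{\Re c}$ and $\eta\le\eta_0/4$. Cauchy's estimates, with radii $\sqrt{\Re c}$ in $a$ and $\Re c/2$ in $c$, give
$$\partial_a^i\partial_c^j\Lambda^\circ=O(n),\qquad \partial_a^i\partial_c^j(\Lambda-\Lambda^\circ)=O\big(n\eta^6(\Re c)^{-i/2-j}\big).\tag{9}$$

## 4. High frequencies

**Proposition 6.** For each $s_0>0$ there is $\delta'>0$ such that
$$|M(a,c)|\le e^{-n^{1/3}}M(\Re a,\Re c)$$
whenever
$$0<\Re c\le\delta'^2,\quad |\Re a|\le100\sqrt{\Re c},\quad s_0\le|\Im a|\le n^2,\quad |\Im c|\le\delta'|\Im a|.$$

*Proof.* In Case III, $|F\psi|\le|\phi_F(\Im a,-\Im c)|+C\delta'$ and $F|\psi|\ge1-C\delta'$, so (2) suffices. Consider Cases I and II, and put $\Gamma=aS-cQ$.

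*Step 1: many sites are good.* Let $h=\frac18\log(1/\rho_1)$ and let $B$ be large. Call $j\in[1,n-1]$ good if
$$|\varepsilon_i|\le Be^{h(|i-j|-1)_+}\quad\text{for all }0\le i\le n.$$
The variable $\varepsilon_i$ spoils at most $N_i=1_{\{|\varepsilon_i|>B\}}\{3+2h^{-1}\log(|\varepsilon_i|/B)\}$ sites, and $Ee^{hN_i}\le1+e^{3h}/B^2$. So the event that more than $n/2$ sites are bad has probability at most $e^{-hn/4}$.

By (4), $M(2\Re a,2\Re c)\le e^{C\delta'^2n}$. By Jensen's inequality, $M(\Re a,\Re c)\ge e^{-\delta'^2n}$. For small $\delta'$, the Cauchy–Schwarz inequality shows that this event contributes at most $e^{-hn/10}M(\Re a,\Re c)$ to $|M(a,c)|$.

*Step 2: conditioning.* Off that event, choose from left to right $\lfloor\sqrt n/4\rfloor$ good sites $j_l$, at distance at least $\sqrt n$ from each other and from $n$. The choice depends only on the variables $\varepsilon_i1_{\{|\varepsilon_i|>B\}}$.

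Condition on those variables, and on all innovations outside the pairs $(\varepsilon_{j_l},\varepsilon_{j_l+1})$. The innovations in the pairs are then i.i.d., with law $F$ conditioned on $[-B,B]$. Write $E'$ for the conditional expectation.

By (P) and goodness, a term of $S$ or $Q$ of diameter $d$ that meets a pair has size at most $CB^4\rho_1^{d/2}$. Therefore
$$\Gamma=\Gamma_0+\sum_l\Gamma_l(\varepsilon_{j_l},\varepsilon_{j_l+1})+O(e^{-c_0\sqrt n}).$$
Here $\Gamma_0$ is conditionally constant and $\Gamma_l=aS_l-cQ_l$, where the polynomials $S_l$ and $Q_l$ have coefficients bounded by $C_B$. In particular $|\Re\Gamma_l|\le C_B\delta'$. The coefficient of $e_1e_2$ in the quadratic $S_l(e_1,e_2)$ is $\sigma+o(1)$.

*Step 3: each pair oscillates.* For fixed $e_2$, the phase $\Im\Gamma_l$ is quadratic in $e_1$, with coefficients at most $n^3$. Its linear coefficient is
$$\Im a\,\{\sigma e_2+A_l+O(C_B\delta')+o(1)\},$$
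where $A_l$ is conditionally constant. The Paley–Zygmund inequality gives $F\{|\sigma e+A|\ge\sigma/2\}\ge c_0$ for every real $A$. Hence, by (2), once $\delta'$ is small in terms of $B$,
$$|E'e^{i\Im\Gamma_l}|\le1-3c_1+C/B^2.$$
The constant $c_1>0$ depends on $s_0$ but not on $B$.

Fix $B$ large and then $\delta'$ small. We obtain $|E'e^{\Gamma_l}|\le(1-c_1)E'|e^{\Gamma_l}|$. Multiplying over $l$ gives $|E'e^\Gamma|\le Ce^{-c_2\sqrt n}E'|e^\Gamma|$. Taking expectations finishes the proof. ∎

From now on we fix a small $s_0$, and then a small $\delta$ depending on $s_0$. We assume $0<b\le\delta$ and write
$$\beta=b+n^{-1/2}=(1+x)/\sqrt n.$$

## 5. Half-planes

Let $H=S-b_1Q-nb_2$. In Case I take $(b_1,b_2)=(b,0)$. Otherwise take $(b_1,b_2)=(b/(2q),\,bq/2)$ with $\frac12\le q\le2$, so that $H=H_q$. In all cases $b\le b_1+b_2\le\frac54b$.

Let $\mathsf m=\bar\Phi/\varphi$ be Mills' ratio, and put
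$$f(u)=\mathsf m(u)-1/u,\qquad J(u)=-\tfrac16u^2f'(u)=\tfrac16\{u^2-1-u^3\mathsf m(u)\}.$$
The usual expansion of Mills' ratio gives $\mathsf m(u)\asymp(1+u)^{-1}$ and $|f^{(j)}(u)|\le Cu^{-1-j}(1+u)^{-2}$ for $j\le2$.

**Lemma 7.** We have $\tau=(b_1+b_2)(1+O(\beta))$ and $K''(\tau)=n(1+O(\beta))$. Also $\ell:=K'''(\tau)/K''(\tau)^{3/2}=O(n^{-1/2})$, and
$$P(H>0)=\varphi(w)\{\mathsf m(u)+\ell J(u)\}\{1+O(1/n)\}=\mathrm{LR}(H)\{1+O(1/n)\}.\tag{10}$$

*Proof.* For $b/4\le\Re z\le4b$ and $|\Im z|\le s_0$, the point $(z,b_1z)$ lies in $\mathcal D$ and has $\eta\le3|z|$. On this set, therefore, $K=K^\circ+O(n|z|^6)$, where $K^\circ(z)=\Lambda^\circ(z,b_1z)-nb_2z$. The function $K^\circ$ is holomorphic and $O(n)$ on a fixed disc, and
$$K^\circ(z)=-n(b_1+b_2)z+\tfrac12n(1+O(\beta))z^2+O(n|z|^3).$$
On $[b/2,2b]$, Cauchy's estimates give $(K-K^\circ)^{(j)}=O(nb^{6-j})$. This proves the claims about $\tau$, $K''$ and $\ell$, and gives $K^{(4)}(\tau)=O(n)$.

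Next,
$$K(\tau+is)=\sum_{j\le4}K^{(j)}(\tau)\frac{(is)^j}{j!}+O(n|s|^5)\qquad(|s|\le s_0).$$
For $K^\circ$ this is Taylor's theorem. For $K-K^\circ$, use Cauchy's estimates when $|s|\le b/2$, and bound each term separately when $|s|>b/2$.

Let $dP_\tau=e^{\tau H-K(\tau)}dP$ and $U=H/\sqrt{K''(\tau)}$. Exponentiate the last expansion. For $|t|\le s_0\sqrt{K''(\tau)}$, the function $E_\tau e^{itU}$ is then within $Cn^{-3/2}|t|^5e^{-t^2/8}$ of the Fourier transform of
$$\varphi(y)\{1+\tfrac\ell6(y^3-3y)+n^{-1}p_n(y)\}.\tag{11}$$
Here $p_n$ is a polynomial of degree at most 6 with bounded coefficients. Proposition 6 covers the remaining range $|t|\le n^{3/2}$. By Esseen's smoothing inequality, the distribution function of $U$ under $P_\tau$ is within $O(n^{-3/2})$ of that of (11).

Now $P(H>0)=e^{K(\tau)}E_\tau[e^{-uU};U>0]$, and $u\asymp x\le\delta\sqrt n$. Integration by parts gives
$$P(H>0)=\varphi(w)\Big\{\mathsf m(u)+\ell J(u)+O\Big(\frac1{n(1+u)}\Big)\Big\}.$$
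This is the first equality in (10).

Expanding $0=K^\circ(0)$ about $\tau$ gives $w^2=u^2-\ell u^3/3+O(u^4/n)$. Hence $w-u=-\ell u^2/6+O(u^3/n)$, and
$$f(w)-f(u)=\ell J(u)+O\big(1/(n(1+u))\big).$$
Since $\mathrm{LR}(H)=\varphi(w)\{\mathsf m(u)+f(w)-f(u)\}$, the second equality follows. ∎

In Case I, and in the other cases when $q=1+O(\beta)$, we have $b_1+b_2=b(1+O(\beta^2))$. Then (3) and (4) give
$$\tau=b(1+O(\beta)),\qquad u=x(1+O(\beta)),\qquad K(\tau)=-\frac{x^2}2+\frac{gx^3}{\sqrt n}+O(x^2\beta^2).\tag{12}$$
In Case I, $\{T>x\}=\{H>0\}$. So (10) and (12) prove Theorem 1 in that case.

## 6. The curved boundary

**Lemma 8.** In Cases II and III, $P(T>x)\ge P(H_q>0)$ for every $q$. There is $q=1+O(\beta)$ such that
$$P(T>x)\le(1+C\beta^2)P(H_q>0).$$

*Proof.* The first claim follows from the identity
$$S-x\sqrt Q=H_q+\frac b{2q}\big(\sqrt Q-q\sqrt n\big)^2.\tag{13}$$

*Step 1: the tangent point.* Let $c_*=\tau b_1+1/n$. It is of order $\beta^2$ and depends continuously on $q$. By (4) and (9), $-\partial_c\Lambda(\tau,c_*)=n(1+O(\beta))$. The intermediate value theorem gives $q=1+O(\beta)$ with
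$$nq^2=-\partial_c\Lambda(\tau,c_*).$$
Fix this $q$, and put $H=H_q$ and $Z=(Q-nq^2)/\sqrt n$. By (13), the event $\{T>x,\ H\le0\}$ is contained in $\{-bZ^2<H\le0\}$. By (10),
$$P(H>0)\asymp e^{K(\tau)}/(\beta\sqrt n).\tag{14}$$

*Step 2: a Fourier bound.* Let $\Psi(s,t)=E_\tau e^{isH+tZ-Q/n}$. We show that
$$\int_{|s|\le\sqrt n}|\partial_t^j\Psi(s,t)|\,ds\le\frac{Ce^{Ct^2}}{\sqrt n}\qquad(j=0,4;\ \ |t|\le b^2\sqrt n/8).\tag{15}$$

First let $|s|\le s_0$, and allow real $|t|\le b^2\sqrt n/8+1/(2\sqrt n)$. Then
$$\log\Psi=\Lambda(\tau+is,\ c_*+isb_1-t/\sqrt n)-\Lambda(\tau,\tau b_1)-isnb_2-t\sqrt n\,q^2.$$
At the argument of the first term, $\Re c\asymp\beta^2$ and $\eta\le C(\beta+|s|)\le C\beta N$, where $N=1+\sqrt n|s|$. Since $n\beta^2\ge1$, (9) gives
$$\partial_t^j\log\Psi=O(N^6)\quad(j=2,3,4),\qquad \partial_s\partial_t\log\Psi=O(\sqrt nN^6).$$
The choice of $q$ makes $\partial_t\log\Psi(0,0)=0$. Hence $\partial_t\log\Psi=O(|t|+N^7)$ and $\Psi(0,t)\le e^{Ct^2}$.

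We also have $|\Psi(s,t)|\le e^{-ns^2/4}\Psi(0,t)$. To see this, treat $\Lambda^\circ$ and $\Lambda-\Lambda^\circ$ separately. Both have purely imaginary $s$-derivative at $s=0$. The second $s$-derivative of the first is $-n\{1+O(\beta+s_0)\}$. The real part of the second changes by $O(n(\beta+|s|)^4s^2)$, by (9) when $|s|\le\beta$ and by (4) otherwise. These bounds give the part of (15) with $|s|\le s_0$.

For $s_0\le|s|\le\sqrt n$, apply Proposition 6 on the complex circle $|t'-t|=1/(2\sqrt n)$. Cauchy's formula gives $|\partial_t^j\Psi|\le Cn^2e^{-n^{1/3}}e^{Ct^2}$. This proves (15).

A finite positive measure gives $[-h,h]$ mass at most $Ch$ times the integral over $[-1/h,1/h]$ of the modulus of its Fourier transform. Thus, for $h\ge n^{-1/2}$ and $j,t$ as in (15),
$$E_\tau[Z^je^{tZ-Q/n};\ |H|\le h]\le Chn^{-1/2}e^{Ct^2}.\tag{16}$$

*Step 3: the region $|Z|\le\sqrt n/100$.* Let $z\in\{1,2,4,\dots\}$ with $z\le\sqrt n/100$. On the event $\{-bZ^2<H\le0,\ z\le\pm Z<2z\}$ we have $Q\le2n$ and $e^{-\tau H}\le e^{8b^2z^2}$.

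Apply (16) with $j=4$, $h=4\beta z^2$ and $t=\pm10b^2z$. The event has probability at most
$$Ce^{K(\tau)}\,\beta n^{-1/2}z^{-2}\exp\{(8-10+Cb^2)b^2z^2\}\le Ce^{K(\tau)}\beta n^{-1/2}z^{-2}.$$
For $|Z|<1$, use $j=t=0$ and $h=\beta$. Summing and using (14), this region contributes at most $C\beta^2P(H>0)$.

*Step 4: the region $|Z|>\sqrt n/100$.* Here $|Q/n-1|>d:=1/200$. For real $a$ and $c$ with $|a|\le500\sqrt c$ and $c$ small, (4) and (9) give
$$\begin{aligned}E[(Q/n-1)^2e^{aS-cQ}]&=M\{(1+\partial_c\Lambda/n)^2+\partial_c^2\Lambda/n^2\}\\&\le C(c+1/n)\exp\{n(a^2/2-c+Cc^{3/2})\}.\end{aligned}$$
We apply Markov's inequality on three ranges, using $S>x\sqrt Q$.

* For $Q/n\le1-d$, take $a=0$ and $c=2b^2/d$. The probability is at most $C\beta^2e^{-x^2}$.
* For $1+d\le Q/n\le100$, take $a=b$ and $c=db^2/1000$. Then $aS-cQ\ge x^2(1+d/3-d/10)$. The probability is at most $C\beta^2e^{-x^2(1/2+d/5)}$.
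* For $y^2\le Q/n\le4y^2$ with $y=10,20,40,\dots$, take $a=6b/y$ and $c=b^2/y^2$. Then $aS-cQ\ge2x^2$. The probability is at most $C\beta^2y^{-4}e^{-x^2}$.

The total is $O(\beta^2e^{-x^2(1/2+d/5)})$. By (12) and (14), this is $O(\beta^2P(H>0))$ when $\delta$ is small. ∎

Lemmas 7 and 8, with (12), prove Theorem 1 in Cases II and III. All estimates are uniform over $\mathcal A_n$, so Lemma 1 gives the statement for $P^*$. ∎

## 7. Proof of Theorem 2

Hats denote quantities computed under $(\hat\rho,\hat F)$, which we may assume lies in $\mathcal A_n$. In Cases II and III, Lemma 8 gives, under both laws and with a common $C$,
$$P(T>x)=\{1+O(\beta^2)\}\sup_{|q-1|\le C\beta}P(H_q>0).$$
So in every case it suffices to compare $P^*(H>0)$ with $P(H>0)$, uniformly over these $q$.

Let $D=\hat K-K$ and $\Delta_{ij}=\hat\kappa_{ij}-\kappa_{ij}$. Apply (4) on the disc $|z-b|\le b/2$. By Lemmas 1 and 2, the terms with $i+2j\ge4$ and the remainders contribute
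$$nb^3\{b\,o_P(n^{-1/3})+b^2o_P(n^{-1/6})+b^3o_P(1)+O(b^{3+\nu})\}$$
to $D$. Since $b\le An^{-1/6}$, this is $o_P(\sqrt n\,b^3)$. Hence
$$D(z)=\tfrac12\Delta_{20}z^2+\tfrac16\Delta_{30}z^3-\Delta_{11}b_1z^2+o_P(\sqrt n\,b^3).\tag{17}$$
Here $\Delta_{20}=O(1)$, while $\Delta_{30}$ and $\Delta_{11}$ are $O_P(\sqrt n)$. Note that $\sqrt n\,b^3=x^3/n$.

*The exponents.* Since $\tau$ and $\hat\tau$ are minimizers,
$$D(\hat\tau)\le\hat K(\hat\tau)-K(\tau)\le D(\tau).$$
Both points equal $b(1+O(\beta))$. So (3) and (17) give
$$\hat K(\hat\tau)-K(\tau)=\frac{x^3}n\{Z_n+o_P(1)\}+O(x^2/n).$$

*The prefactors.* Cauchy's estimates in (17) give, on $|z-b|\le b/4$,
$$D'=O_P(b(1+x)),\qquad D''=O_P(1+x),\qquad D'''=O_P(\sqrt n).$$
Therefore $\hat\tau/\tau$ and $\hat u/u$ are $1+O_P((1+x)/n)$, and $\hat\ell-\ell=O_P(1/n)$.

For small $\ell$, the function $\log\{\mathsf m(u)+\ell J(u)\}$ has bounded partial derivatives in $\log u$ and in $\ell$. It therefore changes by $O_P((1+x)/n)$. Since $\varphi(w)=e^{K(\tau)}/\sqrt{2\pi}$, the expansion in Theorem 2 follows from (10).

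*The limit law.* Expanding the residuals and using $EX_t=0$ gives
$$\sqrt n(\hat\gamma-\gamma)=n^{-1/2}\sum\{\varepsilon_t^3-\gamma-3\varepsilon_t-\tfrac32\gamma(\varepsilon_t^2-1)\}+o_P(1).$$
Also $\sqrt n(R-\rho)=\sigma n^{-1/2}\sum Y_{t-1}\varepsilon_t+o_P(1)$. By the martingale central limit theorem, these two sums are asymptotically independent and normal. The delta method gives the stated variances. ∎

## 8. Proof of Theorem 3

Choose the interval $I=\pm[\sqrt n,2\sqrt n]$ with the larger $F$-probability, and condition on $\varepsilon_1,\varepsilon_2\in I$. Then $S=\sigma\varepsilon_1\varepsilon_2+O_P(\sqrt n)$, and $Q$ has conditional mean $O(n)$. So for some $\delta>0$, $S/Q>\delta$ with conditional probability at least $\frac12$. Hence, for large $n$,
$$P(T>\delta\sqrt n)\ge\tfrac18P(\sqrt n\le|\varepsilon|\le2\sqrt n)^2.\tag{18}$$
If the left side decays exponentially in $n$, then $F$ is sub-Gaussian. This proves (a).

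Under regular variation, (18) gives $P(T>\delta\sqrt n)\ge n^{-C_1}$ for some $C_1$. We now bound the bootstrap tail at $x=A\sqrt{\log n}$.

With probability tending to one, $\hat F$ has a bounded fourth moment and is supported in $[-n^{1/6},n^{1/6}]$. Under $P^*$ we then have $|Y_{t-1}\varepsilon_t|+Y_t^2\le Cn^{1/3}$. Take $a=b/2$, so that $an^{1/3}\to0$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ shows that
$$\exp\sum_{s\le t}(aY_{s-1}\varepsilon_s-a^2Y_{s-1}^2)$$
is a supermartingale. The boundary terms are $o(1)$ in the exponent, so $E^*e^{aS-a^2Q}\le2$.

On $\{T>x\}$ we have $aS-a^2Q>b^2Q/4$. Also $Q\ge\frac14\hat\sigma^2\sum\varepsilon_t^2$, where $\hat\sigma^2=1-\hat\rho^2$. The lower-tail Chernoff bound gives $P^*(\sum\varepsilon_t^2<n/2)\le e^{-c_0n}$. Therefore
$$P^*(T>A\sqrt{\log n})\le2n^{-\hat\sigma^2A^2/32}+e^{-c_0n}.\tag{19}$$
Taking $A$ large and using monotonicity in $x$ proves (b). ∎

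**Remark.** The conditioning in [6] does not remove this obstruction. The event $\mathcal E$ used there bounds sample moments, up to order eight, of alternate observations. Take $\rho=0$, standardized $t_{20}$ errors, and constants for which $P(\mathcal E)\to1$.

Force one of the alternate observations into $[n^{1/9},2n^{1/9}]$, and the next observation into $[\sqrt n,2\sqrt n]$. This has probability at least a negative power of $n$. Given it, $\mathcal E$ holds and $T>n^{1/9}/7$ with probability tending to one.

Since $P^*(\mathcal E)\to1$ in probability, (19) gives $P^*(T>x\mid\mathcal E)/P(T>x\mid\mathcal E)\to0$ at $x=n^{1/10}$. So Theorem 2 of [6] needs a stronger tail assumption than the polynomial moments stated there.
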